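\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\FK}{\mathbb{F}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Ambidextrous objects and the invariance of re-normalized link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a direct proof of the theorem of Geer, Patureau-Mirand
and Turaev that a simple ambidextrous object of a ribbon category determines an
invariant of closed ribbon graphs. The proof consists in joining a closed graph
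to two vertical strands by two long coupons. It uses neither the uniqueness of
cutting, nor the simultaneous cutting of two edges, nor modified traces. The
same argument covers non-simple colors.
\end{abstract}

\maketitle

\section{Introduction}

The difficulty in defining a link invariant by means of $(1,1)$-tangles is that
a link is the closure of many different tangles. Geer, Patureau-Mirand and
Turaev \cite{GPT} overcame it for any ribbon category with a simple
ambidextrous object $J$. They define a set $A(J)$ of simple objects and a
modified dimension $\qd_J$ on this set. Their main result
\cite[Theorem 3]{GPT} concerns a $(1,1)$-ribbon graph $T_V$ with ends colored
by $V\in A(J)$ and its scalar invariant $\br{T_V}$. It says that
$\qd_J(V)\br{T_V}$ depends only on the closure of $T_V$.

The proof in \cite{GPT} rests on three facts.
\begin{enumerate}
\item[(a)] Cutting a given edge of a closed graph produces a $(1,1)$-graph
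which is unique up to isotopy.
\item[(b)] The graphs obtained by cutting two edges are the two partial
closures of a single $(2,2)$-graph.
\item[(c)] The scalars of these partial closures agree after multiplication by
the modified dimensions.
\end{enumerate}
Fact (c) is \cite[Lemma 2]{GPT}. It is obtained by linking the $(2,2)$-graph
with two $J$-colored strands and splitting the result into three factors in two
ways. Facts (a) and (b) are used there without proof. For arguments of these
two kinds see \cite{McP} and \cite{BDF}, respectively, and for an exposition of
the theory in the case of $\mathfrak{sl}(2)$ see \cite{GRSY}. Later treatments
replace (c) by the construction of a trace on the ideal generated by $J$, see
\cite{GKP,GPV}. They still need a topological step to compare two cuttings.

We replace all three facts by one lemma, which compares any two $(1,1)$-graphs
with isotopic closures. Each of the two graphs specifies a coupon joining the
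closed graph to a vertical $J$-colored strand. We attach both coupons. Closing
either strand then erases its coupon, and ambidexterity says that the two
results are equal. This gives isotopy invariance and independence of the edge
at once. No object in the lemma has to be simple, so it also yields the
extension of the invariant whose verification is left to the reader in
\cite{GPT}, as well as the trace of \cite{GKP} for simple $J$.

Two ingredients are borrowed. The idea of applying ambidexterity to a pair of
auxiliary $J$-colored strands comes from \cite[Lemma 2]{GPT}. Making two paths
to a graph disjoint is a standard way to prove statements like (b); compare the
planar cutting paths of \cite{CGPV}. The simplification comes from using the
paths themselves as coupons. The closed graph then never has to be cut, and the
three-factor computation reduces to erasing one coupon.

Section 2 contains the definitions and the standard graphical calculus. In
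Section 3 we prove the lemma and the theorem. Section 4, which is not needed for
the theorem, treats non-simple colors.

\section{Ribbon categories and ribbon graphs}

Our reference for this section is \cite[Chapter I]{Tu}. Let $\cat$ be a strict
ribbon Ab-category with braiding $c$. Suppose that its ground ring
$K=\End(\unit)$ is an integral domain, and write $\FK$ for the field of
fractions. The duality morphisms
$$b_X:\unit\to X\otimes X^*,\quad b'_X:\unit\to X^*\otimes X,\quad
d_X:X^*\otimes X\to\unit,\quad d'_X:X\otimes X^*\to\unit$$
give two partial traces of $f\in\End(X\otimes Y)$:
\begin{align*}
\tr_L(f)&=(d_X\otimes\Id_Y)(\Id_{X^*}\otimes f)(b'_X\otimes\Id_Y)\in\End(Y),\\
\tr_R(f)&=(\Id_X\otimes d'_Y)(f\otimes\Id_{Y^*})(\Id_X\otimes b_Y)\in\End(X).
\end{align*}
An object $J$ is \emph{ambidextrous} when $\tr_L=\tr_R$ on $\End(J\otimes J)$.
An object $V$ is \emph{simple} when each $u\in\End(V)$ equals $\br{u}\Id_V$ for
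a unique $\br{u}\in K$.

A ribbon graph lies in $\mathbb{R}^2\times[0,1]$. It has framed oriented edges
(possibly circles) colored by objects, and rectangular coupons colored by
morphisms. By \cite[Theorem I.2.5]{Tu} there is an isotopy invariant $F$ of
ribbon graphs, the Reshetikhin--Turaev functor, which respects composition and
tensor product. It sends a coupon to its color, and sends crossings, cups and
caps to braidings and duality morphisms. In particular, closing the left or
right strand of a graph with two inputs and two outputs corresponds under $F$
to $\tr_L$ or $\tr_R$. Since $F$ is computed piece by piece, we have the
following rule and its right-handed version.

\medskip\noindent
\textbf{Erasing rule.} Suppose that a coupon is colored by
$f\in\End(X\otimes Y)$ with $\tr_L(f)=\alpha\Id_Y$, and that its two
$X$-colored legs are joined by a small flat loop on its left. Erase the coupon
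and the loop, and join the two $Y$-colored legs. Then the value of $F$ on the
old graph is $\alpha$ times its value on the new one.
\medskip

The symbol $T_V$ denotes a ribbon graph with one input and one output, both
colored by $V$ and directed downward. For simple $V$ put
$\br{T_V}=\br{F(T_V)}$. Joining the two ends by an arc gives the
\emph{closure} of $T_V$. Any closed graph with a $V$-colored edge is such a
closure, as one sees by pulling a piece of this edge out to the side.

A closing arc can be swung around a diagram from one side to the other; the two
curls so created cancel. Thus the left and right closures of $T_V$ are
isotopic, and
\begin{equation}\label{E:swing}
\tr_L(f)=\tr_R(c_{X,Y}\,f\,c_{X,Y}^{-1})\qquad\text{for } f\in\End(X\otimes Y).
\end{equation}
For simple $Y$, let $S'(X,Y)\in K$ be the scalar of a $Y$-colored strand
encircled by an $X$-colored meridian. That is,
\begin{equation}\label{E:S}
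S'(X,Y)\Id_Y=\tr_L(c_{Y,X}\,c_{X,Y})=\tr_R(c_{X,Y}\,c_{Y,X}).
\end{equation}
(For the other orientation of the meridian, invert the double braidings here
and below.)

\section{The invariance of $F'$}

\begin{lemma}\label{L:main}
Let $J,U,V$ be objects of $\cat$ with $J$ ambidextrous. Let
$f\in\End(J\otimes U)$, $g\in\End(V\otimes J)$ and $\alpha,\beta\in K$ satisfy
$$\tr_L(f)=\alpha\Id_U,\qquad \tr_R(g)=\beta\Id_V.$$
If $T_U$ and $T_V$ have isotopic closures, then
$$\beta\,\tr_R\bigl(f\circ(\Id_J\otimes F(T_U))\bigr)
=\alpha\,\tr_L\bigl(g\circ(F(T_V)\otimes\Id_J)\bigr).$$
\end{lemma}

The graphs $T_U$ and $T_V$ may be different even when $U=V$, and may come from
cutting the same edge.

\begin{proof}
Let $L_0$ be the right closure of $T_U$ and let $L$ be the left closure of
$T_V$. Then $L=h(L_0)$, where $h$ is the final map of an ambient isotopy with
compact support in $\mathbb{R}^2\times(0,1)$. Place downward vertical
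$J$-colored strands $\lambda$ and $\rho$ to the left and to the right of $L_0$,
$L$ and this support. Join $\lambda$ to $L_0$ by a long coupon colored by $f$,
and join $L$ to $\rho$ by a long coupon colored by $g$:
$$
G_U=\;
\begin{tikzpicture}[scale=.65,baseline=-.5ex]
\draw[->] (0,1.9)--(0,-1.9) node[below]{$\lambda$};
\draw[rounded corners=7pt] (2.6,-1.5) rectangle (4,1.5);
\draw[->] (4,-.1)--(4,.1);
\draw[fill=white] (2,-.95) rectangle (3.2,-.1);
\node at (2.6,-.53){$T_U$};
\draw[fill=white] (-.15,.2) rectangle (2.75,.95);
\node at (1.3,.57){$f$};
\end{tikzpicture}
\qquad\qquad
G_V=\;
\begin{tikzpicture}[scale=.65,baseline=-.5ex]
\draw[->] (4,1.9)--(4,-1.9) node[below]{$\rho$};
\draw[rounded corners=7pt] (0,-1.5) rectangle (1.4,1.5);
\draw[->] (0,-.1)--(0,.1);
\draw[fill=white] (.8,-.95) rectangle (2,-.1);
\node at (1.4,-.53){$T_V$};
\draw[fill=white] (1.25,.2) rectangle (4.15,.95);
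\node at (2.7,.57){$g$};
\end{tikzpicture}
$$
We must show that $\beta F(G_U)=\alpha F(G_V)$.

Write $h(G_U)=\lambda\cup P\cup L$ and $G_V=L\cup Q\cup\rho$, where $P$ and $Q$
are the two long coupons. Each is a strip around a core arc running from a
vertical strand to $L$; the strip $P$ may be twisted and knotted. Two arcs in
general position in $3$-space do not meet. So we can make the cores disjoint by
moving $Q$ slightly, letting its end slide along $L$, and then make $P$ and $Q$
disjoint by narrowing them. This changes $h(G_U)$ and $G_V$ only by isotopies.
Now
$$\Gamma=\lambda\cup P\cup L\cup Q\cup\rho$$
is a ribbon graph, and $F(\Gamma)\in\End(J\otimes J)$.

Close $\rho$ on the right. It becomes a flat loop at the end of $Q$, bounding a
disk which misses the rest of the graph. Shrink this loop, and then shorten $Q$
along itself toward $L$, carrying the loop with it. The erasing rule removes
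$Q$ and the loop and leaves $h(G_U)$. Closing $\lambda$ on the left instead, we
remove $P$ in the same way and are left with $G_V$. Hence
$$\tr_R(F(\Gamma))=\beta F(h(G_U))=\beta F(G_U),\qquad
\tr_L(F(\Gamma))=\alpha F(G_V).$$
These are equal because $J$ is ambidextrous.
\end{proof}

From here on $J$ is simple and ambidextrous, and $d_0\in\FK$ is nonzero.
Following \cite{GPT}, let $A(J)$ consist of the simple objects $V$ with
$S'(J,V)\neq0$, and for such $V$ put
$$\qd_J(V)=d_0\,\frac{S'(V,J)}{S'(J,V)}\in\FK.$$

\begin{theorem}[{\cite[Theorem 3]{GPT}}]\label{T:main}
Let $L$ be a closed ribbon graph having an edge with color in $A(J)$. Present
$L$ as the closure of a graph $T_V$ with $V\in A(J)$. Then
$$F'(L)=\qd_J(V)\br{T_V}\in\FK$$
depends only on the isotopy class of $L$, and not on the edge or the
presentation.
\end{theorem}

\begin{proof}
Let $T_U$ and $T_V$ have isotopic closures, where $U,V\in A(J)$. Apply
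Lemma~\ref{L:main} to $f=c_{U,J}\,c_{J,U}$ and $g=c_{J,V}\,c_{V,J}$. By
\eqref{E:S} we have $\alpha=S'(J,U)$ and $\beta=S'(J,V)$, and the lemma reads
$$S'(J,V)\,S'(U,J)\br{T_U}=S'(J,U)\,S'(V,J)\br{T_V}.$$
Multiplying by $d_0/\bigl(S'(J,U)S'(J,V)\bigr)$ gives
$\qd_J(U)\br{T_U}=\qd_J(V)\br{T_V}$.
\end{proof}

\section{The extension of $F'$ to non-simple colors}

Let $\I$ be the class of objects $W$ for which there are
$f\in\End(J\otimes W)$ and a nonzero $\alpha\in K$ with
$\tr_L(f)=\alpha\Id_W$. By \eqref{E:S}, it contains $A(J)$.

\begin{prop}\label{P:ext}
Let $L$ be the closure of $T_W$, where $W\in\I$, and let $f,\alpha$ be as
above. Then
\begin{equation}\label{E:ext}
F'(L)=\frac{d_0}{\alpha}\br{\tr_R\bigl(f\circ(\Id_J\otimes F(T_W))\bigr)}
\end{equation}
depends only on the isotopy class of $L$. It extends the invariant of
Theorem~\ref{T:main}.
\end{prop}

\begin{proof}
Fix one choice $(T_V,f_0,\beta)$ of such data for $L$, and put
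$g=c_{J,V}\,f_0\,c_{J,V}^{-1}$. Then $\tr_R(g)=\beta\Id_V$ by \eqref{E:swing}.
By Lemma~\ref{L:main}, every choice $(T_W,f,\alpha)$ gives the same value,
namely $d_0\beta^{-1}\br{\tr_L(g\circ(F(T_V)\otimes\Id_J))}$. For $W\in A(J)$,
the choice $f=c_{W,J}\,c_{J,W}$ gives $\qd_J(W)\br{T_W}$.
\end{proof}

\begin{remark}
The extension in \cite{GPT} allows colors $W$ such that $\Id_W$ is a finite sum
$\sum_i p_iq_i$, where $q_i:W\to U_i\otimes V_i$, $p_i:U_i\otimes V_i\to W$ and
$U_i\in A(J)$. Such a $W$ lies in $\I$: take $\alpha=\prod_i S'(J,U_i)$ and
$$f=\sum_i\Bigl(\prod_{j\neq i}S'(J,U_j)\Bigr)
(\Id_J\otimes p_i)\bigl((c_{U_i,J}\,c_{J,U_i})\otimes\Id_{V_i}\bigr)
(\Id_J\otimes q_i).$$
After each $p_i$ is moved around the closing arc, \eqref{E:ext} becomes
$$F'(L)=\sum_i\qd_J(U_i)\br{\tr_R\bigl(q_i\,F(T_W)\,p_i\bigr)}.$$
This is the definition given in \cite{GPT}, which is therefore independent of
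all choices.
\end{remark}

\begin{remark}
The class $\I$ contains $J$, since both partial traces of $c_{J,J}$ equal the
twist of $J$. It is closed under tensoring with any object $X$ (use
$f\otimes\Id_X$) and under retracts (compose $f$ with the inclusion and the
projection). For $W\in\I$ and $u\in\End(W)$, let $\mathsf{t}_W(u)$ be the right
side of \eqref{E:ext} with $u$ in place of $F(T_W)$. The choices $c_{J,J}$ and
$f\otimes\Id_X$ show that $\mathsf{t}_J(\Id_J)=d_0$ and
$\mathsf{t}_{W\otimes X}=\mathsf{t}_W\circ\tr_R$. For morphisms $u:W\to W'$ and
$v:W'\to W$ between objects of $\I$, Proposition~\ref{P:ext} applied to a
circle carrying the two coupons $u,v$ gives
$\mathsf{t}_W(vu)=\mathsf{t}_{W'}(uv)$. When $K$ is a field, this recovers for
simple $J$ the existence of the trace constructed in \cite{GKP}.
\end{remark}

\begin{thebibliography}{GRSY}

\bibitem[BDF]{BDF} A. Beliakova, M. De Renzi, Q. Faes, \emph{Quantum invariants
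of ribbon surfaces in $4$-dimensional $2$-handlebodies}, arXiv:2512.15395.

\bibitem[CGPV]{CGPV} F. Costantino, N. Geer, B. Patureau-Mirand, A. Virelizier,
\emph{Non compact $(2+1)$-TQFTs from non-semisimple spherical categories},
arXiv:2302.04509.

\bibitem[GKP]{GKP} N. Geer, J. Kujawa, B. Patureau-Mirand, \emph{Generalized
trace and modified dimension functions on ribbon categories}, Selecta Math.
\textbf{17} (2011), 453--504; arXiv:1001.0985.

\bibitem[GPT]{GPT} N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Modified
quantum dimensions and re-normalized link invariants}, Compos. Math.
\textbf{145} (2009), 196--212; arXiv:0711.4229.

\bibitem[GPV]{GPV} N. Geer, B. Patureau-Mirand, A. Virelizier, \emph{Traces on
ideals in pivotal categories}, Quantum Topol. \textbf{4} (2013), 91--124;
arXiv:1103.1660.

\bibitem[GRSY]{GRSY} N. Geer, A. Robertson, J.-L. Spellmann, M. B. Young,
\emph{Renormalized Reshetikhin--Turaev invariants for the unrolled quantum
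group of $\mathfrak{sl}_2(\mathbb{C})$}, arXiv:2302.05529.

\bibitem[McP]{McP} C. McPhail-Snyder, \emph{A quantization of the
$\mathrm{SL}_2(\mathbb{C})$ Chern--Simons invariant of tangle exteriors},
arXiv:2509.02365.

\bibitem[Tu]{Tu} V. Turaev, \emph{Quantum invariants of knots and
$3$-manifolds}, de Gruyter Studies in Mathematics 18, Walter de Gruyter,
Berlin, 1994.

\end{thebibliography}
\end{document}
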